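\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}
\title[A dimension count for the elliptic form of Painlev\'e VI]
{A dimension count for the elliptic form of Painlev\'e VI equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Kuo and Lin proved that the elliptic form of Painlev\'e VI describes the
isomonodromic deformations of a generalized Lam\'e equation. We give a short
proof, valid for all non-resonant parameters and all monodromy, in which no
integrability condition is derived or checked. The monodromy defines a map
between two manifolds of dimension six whose image lies in a hypersurface, so
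its differential has a kernel at every point. Liouville's theorem shows that
this kernel can only be the Hamiltonian direction.
\end{abstract}
\maketitle

\section{Introduction}

To show that a nonlinear equation preserves the monodromy of a linear one, one
usually writes down a Lax pair and verifies its compatibility. The aim of this
paper is to prove the main theorem of Chen, Kuo and Lin \cite{CKL} with this
verification replaced by a dimension count.

\subsection{The elliptic form}

For $\tau$ in the upper half plane $\mathbb H$, let
$\Lambda_\tau=\mathbb Z+\tau\mathbb Z$, $E_\tau=\mathbb C/\Lambda_\tau$ and
$(\omega_0,\omega_1,\omega_2,\omega_3)=(0,1,\tau,1+\tau)$. Let $\wp$ and $\zeta$
be the Weierstrass functions of $\Lambda_\tau$. Put
$\eta_1=\zeta(z+1)-\zeta(z)$ and $e_k=\wp(\omega_k/2)$, so that $e_0=\infty$.
A prime always denotes $\partial/\partial z$. The substitution
$t=\frac{e_3-e_1}{e_2-e_1}$, $\lambda=\frac{\wp(p)-e_1}{e_2-e_1}$ turns
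Painlev\'e VI for $\lambda(t)$ into its \emph{elliptic form}
\cite{Painleve,Manin}
\begin{equation}\label{PVI}
\frac{d^2p}{d\tau^2}=-\frac1{4\pi^2}\sum_{k=0}^3\alpha_k\,
\wp'\Big(p+\frac{\omega_k}2\Big).
\end{equation}
We work only with \eqref{PVI} and do not use this substitution.

\subsection{The linear equation}

Fix $n_0,\dots,n_3\in\mathbb C$ and set
$V(z)=\sum_{k=0}^3n_k(n_k+1)\wp(z+\frac{\omega_k}2)$. For
$p\notin\frac12\Lambda_\tau$, the \emph{generalized Lam\'e equation} is
\begin{equation}\label{GLE}
y''=I(z)\,y,
\end{equation}
where $I$ is the even elliptic function
\[
I=V(z)+\tfrac34\big(\wp(z+p)+\wp(z-p)\big)
+A\big(\zeta(z+p)-\zeta(z-p)\big)+B.
\]
Its poles lie in $S=\frac12\Lambda_\tau\cup(\pm p+\Lambda_\tau)$. The points
$\pm p$ are called \emph{apparent} if no solution has a logarithm there. By
Lemma \ref{local} below, this means
\begin{equation}\label{B}
B=A^2-\zeta(2p)A-\tfrac34\wp(2p)-V(p).
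\end{equation}

Now let $p,A,B$ depend holomorphically on $\tau$, with
$p(\tau)\notin\frac12\Lambda_\tau$. As in \cite{CKL}, equation \eqref{GLE}
\emph{preserves the monodromy} if, locally in $\tau$, it has a basis of
solutions $Y=(y_1,y_2)$, holomorphic in $\tau$, whose monodromy matrices along
all loops in the punctured torus $(\mathbb C\setminus S)/\Lambda_\tau$ are
independent of $\tau$.

\subsection{Isomonodromy and the Hamiltonian system}

The result to be proved is \cite[Theorem 1.1]{CKL}.

\begin{theorem}\label{main}
Suppose $n_k\notin\frac12+\mathbb Z$ and $\alpha_k=\frac12(n_k+\frac12)^2$ for
$0\le k\le3$. A function $p(\tau)$ solves \eqref{PVI} if and only if, for some
$A(\tau)$ and $B(\tau)$, equation \eqref{GLE} has apparent singularities at
$\pm p(\tau)$ and preserves the monodromy.
\end{theorem}

We prove it in the sharper form of \cite[Theorems 1.2 and 1.3]{CKL}. Put
\[
L(z)=\zeta(z)-\eta_1z,\qquad
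K=\frac1{4\pi i}\Big(A^2-L(2p)A-\tfrac34\wp(2p)-V(p)\Big).
\]
The Hamiltonian system of $K$ is
\begin{equation}\label{Ham}
\left\{\begin{aligned}
\frac{dp}{d\tau}&=\frac{\partial K}{\partial A}
=\frac1{4\pi i}\big(2A-L(2p)\big),\\
\frac{dA}{d\tau}&=-\frac{\partial K}{\partial p}
=\frac1{4\pi i}\Big(2AL'(2p)+\tfrac32\wp'(2p)+V'(p)\Big).
\end{aligned}\right.
\end{equation}

\begin{theorem}\label{iso}
Suppose $n_k\notin\frac12+\mathbb Z$ for all $k$, and let $B$ be given by
\eqref{B}. Then \eqref{GLE} preserves the monodromy exactly when
$(p(\tau),A(\tau))$ solves \eqref{Ham}.
\end{theorem}

\begin{theorem}\label{elim}
Suppose $\alpha_k=\frac12(n_k+\frac12)^2$ for all $k$. Then $p(\tau)$ solves
\eqref{PVI} exactly when $(p(\tau),A(\tau))$ solves \eqref{Ham} for some
$A(\tau)$.
\end{theorem}

Together these give Theorem \ref{main}. Both are proved in Section 2. The idea
for Theorem \ref{iso} is as follows. The parameters $(\tau,p,A)$ and a basis of
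Wronskian one form a manifold of dimension six, whereas the monodromy matrices
have only five degrees of freedom. Hence at every point some direction fixes
the monodromy to first order (Lemma \ref{count}). Only the direction given by
\eqref{Ham} can do so (Lemma \ref{kernel}). Thus the necessity of \eqref{Ham}
also yields its sufficiency.

Let us compare this with earlier work. The proof in \cite{CKL} follows the
method of Fuchs \cite{Fuchs,IKSY}. Through a Pfaffian system, isomonodromy is
reduced to the existence of a quasi-periodic solution $W$ of
\[
W'''-4IW'-2I'W+2\,\partial_\tau I=0.
\]
The poles and the non-uniqueness of such solutions are analyzed in order to
reach an explicit one. This is substituted back, and the result is expanded at
every singular point. We keep the function $W$ (their $\Omega_{12}$) and the
idea of recognizing it from its parity, periods and poles. The Pfaffian system
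and the third order equation are not needed, and the expansions shrink to two
Laurent coefficients at one point.

The other ingredients also have precedents. Inaba, Iwasaki and Saito \cite{IIS}
define the Painlev\'e flow through the fibers of the Riemann--Hilbert map to
Fricke's cubic surface, which is the quotient of our hypersurface by
conjugation. Iwasaki \cite{Iwasaki}, Kawai \cite{Kawai} and Komyo \cite{Komyo}
obtain isomonodromic Hamiltonian systems by computing a symplectic $2$-form.
We use neither moduli spaces nor the $2$-form, and since we do not divide by
conjugation, reducible monodromy needs no separate treatment. The passage
between $E_\tau$ and $\mathbb{CP}^1$ appears in Takemura \cite{Takemura}, Loray
\cite{Loray} and \cite[Section 4]{CKL}, where it is combined with Fuchs'
theorem on $\mathbb{CP}^1$; that theorem is not used here. Lemma \ref{average}
is the usual averaging argument for a subgroup of index two, and
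\eqref{riccati} is a conservation law familiar from KdV theory. For the use of
the heat equation in connection with \eqref{PVI}, see \cite{Takasaki,ZZ}.

\section{The monodromy map and Painlev\'e VI}

Until the end of Section 2.1 we assume $n_k\notin\frac12+\mathbb Z$ for all
$k$. This says precisely that each matrix
\[
D_k=\diag\big(e^{-\pi in_k},\,-e^{\pi in_k}\big)
\]
has distinct eigenvalues. We begin with the local solutions of \eqref{GLE}.

\begin{lemma}\label{local}
Let $a\in S$ and $u=z-a$.
\begin{itemize}
\item[(i)] If $a\in\frac{\omega_k}2+\Lambda_\tau$, there is a basis of solutions
$\Phi=(u^{-n_k}f_1,\,u^{n_k+1}f_2)$, where $f_1,f_2$ are even holomorphic
functions of $u$ equal to $1$ at $u=0$.
\item[(ii)] If $a\in\pm p+\Lambda_\tau$, then $a$ is apparent if and only if
\eqref{B} holds. In that case there is a basis
$\big(u^{-1/2}(1+Au+\cdots),\,u^{3/2}(1+\cdots)\big)$ at $a=p$. The symmetries
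$z\mapsto\pm z+\omega$, $\omega\in\Lambda_\tau$, carry it to the other such
points.
\end{itemize}
These bases depend holomorphically on the parameters.
\end{lemma}

\begin{proof}
We use Frobenius' method; its series converge locally uniformly in the
parameters. In (i), $I$ is even in $u$. The recursion for the coefficient of
$u^{2j}$ in $f_1$ or $f_2$ requires division by $2j\big(2j\mp(2n_k+1)\big)$,
which is nonzero for $j\ge1$.

In (ii) we may take $a=p$. Then
$I=\frac34u^{-2}-Au^{-1}+I_0+I_1u+\cdots$, where
\begin{equation}\label{I01}
\begin{aligned}
I_0&=V(p)+\tfrac34\wp(2p)+A\zeta(2p)+B,\\
I_1&=V'(p)+\tfrac34\wp'(2p)-A\wp(2p).
\end{aligned}
\end{equation}
For $y=\sum_{j\ge0}c_ju^{j-1/2}$ the recursion reads
$j(j-2)c_j=-Ac_{j-1}+I_0c_{j-2}+\cdots$. It gives $c_1=Ac_0$, and its only
obstruction, at $j=2$, is $(I_0-A^2)c_0=0$. The condition $I_0=A^2$ is
\eqref{B}. When it holds, take $(c_0,c_2)=(1,0)$ and $(0,1)$.
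\end{proof}

\subsection{Monodromy map and Hamiltonian system}

From now on $B$ is given by \eqref{B}. For row vectors we write
$(a_1,a_2)\wedge(b_1,b_2)=a_1b_2-a_2b_1$. Fix a small ball $U$ of parameters
$(\tau,p,A)$ and a base point $q_0$ that stays outside $S$. Let $X$ be the set
of all $(\tau,p,A,Y)$, where $(\tau,p,A)\in U$ and $Y$ is a basis of solutions
near $q_0$ with $Y\wedge Y'=1$. The initial values $Y(q_0),Y'(q_0)$ identify
$X$ with $U\times SL(2,\mathbb C)$, so $\dim X=6$.

The map
\[
\wp:\mathbb C\setminus S\longrightarrow
\mathbb{CP}^1\setminus\{e_0,e_1,e_2,e_3,\wp(p)\}
\]
is a covering. Its deck transformations $z\mapsto\varepsilon z+\omega$, with
$\varepsilon=\pm1$ and $\omega\in\Lambda_\tau$, preserve \eqref{GLE}. So
\eqref{GLE} descends to the punctured sphere and has a monodromy there.
Explicitly, a loop $\ell$ at $\wp(q_0)$ lifts to a path from $q_0$ to some
$\varepsilon q_0+\omega$, and the continuation $Y_\ell$ of $Y$ along this path
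satisfies
\begin{equation}\label{mon}
Y_\ell(\varepsilon z+\omega)=Y(z)M_\ell,\qquad\det M_\ell=\varepsilon,
\end{equation}
the determinant being found from the Wronskians. The loops with
$\varepsilon=1$ are exactly the images of the loops in the punctured torus.

A small circle about $\wp(p)$ has monodromy $-\Id$ by Lemma \ref{local}(ii).
A small circle about $e_k$ lifts to a half-turn $u\mapsto e^{\pi i}u$ about a
point $a\in\frac{\omega_k}2+\Lambda_\tau$, and this sends $\Phi$ to $\Phi D_k$.
Thus a standard system of generating loops, suitably ordered, has monodromy
matrices $-\Id,M_0,M_1,M_2,M_3$ with
\begin{equation}\label{rel}
M_k\in\mathcal C_k,\qquad M_0M_1M_2M_3=-\Id.
\end{equation}
Here $\mathcal C_k$ is the conjugacy class of $D_k$. As the eigenvalues of
$D_k$ are distinct, $\mathcal C_k$ is a connected complex manifold of dimension
two, and it contains every matrix with these eigenvalues. Letting the loops
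move continuously with the parameters, we obtain a holomorphic map
\[
\mu=(M_1,M_2,M_3):X\longrightarrow
\mathcal C_1\times\mathcal C_2\times\mathcal C_3 .
\]
By \eqref{rel}, each $M_\ell$ is a fixed word in $-\Id$ and
$M_1^{\pm1},M_2^{\pm1},M_3^{\pm1}$.

Theorem \ref{iso} rests on three lemmas about $\mu$.

\begin{lemma}\label{average}
Equation \eqref{GLE} preserves the monodromy along $(\tau,p(\tau),A(\tau))$ if
and only if this curve lifts locally to a holomorphic curve in $X$ on which
$\mu$ is constant.
\end{lemma}

\begin{proof}
If $\mu$ is constant, so is every $M_\ell$. Conversely, let $Y$ have constant
monodromy on the torus. Each product $M_jM_k$ comes from a loop with
$\varepsilon=1$, so it is constant. Writing a dot for $d/d\tau$, we get
$\dot M_kM_k^{-1}=-M_j^{-1}\dot M_j$ for all $j,k$. Call this common value
$2C$. Then $\dot M_k=2CM_k=-2M_kC$, and therefore
\[
\dot M_k=CM_k-M_kC .
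\]
Let $G(\tau)$ be an invertible solution of $\dot G=CG$. The matrices
$G^{-1}M_kG$ of the basis $YG$ are then constant. Multiplying $YG$ by a scalar
function of $\tau$ makes its Wronskian $1$ and does not change them.
\end{proof}

\begin{lemma}\label{count}
At every point of $X$ we have $\ker d\mu\ne0$.
\end{lemma}

\begin{proof}
The source and the target of $\mu$ both have dimension six. If $d\mu$ were
injective at some point, $\mu(X)$ would contain an open set. By \eqref{rel},
the function $T(N_1,N_2,N_3)=\tr(N_1N_2N_3)$ equals $-\tr D_0^{-1}$ on
$\mu(X)$. So $T$ would be constant on the connected manifold
$\mathcal C_1\times\mathcal C_2\times\mathcal C_3$. This is false, because for
all $s\in\mathbb C$
\[
T\Big(D_1+\big(\begin{smallmatrix}0&s\\0&0\end{smallmatrix}\big),\,
D_2+\big(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\big),\,D_3\Big)
=\tr(D_1D_2D_3)+s\,e^{-\pi in_3}.\qedhere
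\]
\end{proof}

A tangent vector $\delta$ to $X$ acts on functions of $z$ and of the point of
$X$ by differentiation at fixed $z$. Put
\[
\Omega(z)=L(z-p)+L(z+p).
\]
This function is odd, and its only poles are simple poles on
$\pm p+\Lambda_\tau$. It satisfies $\Omega(z+1)=\Omega(z)$ and, by Legendre's
relation, $\Omega(z+\tau)=\Omega(z)-4\pi i$.

\begin{lemma}\label{kernel}
Every $\delta\in\ker d\mu$ satisfies
\begin{equation}\label{xi}
\delta p=\frac{\partial K}{\partial A}\,\delta\tau,\qquad
\delta A=-\frac{\partial K}{\partial p}\,\delta\tau,\qquad
\delta Y=\frac{\delta\tau}{4\pi i}\Big(\Omega Y'-\tfrac12\Omega'Y\Big).
\end{equation}
\end{lemma}

\begin{proof}
Put $c=\delta\tau/(4\pi i)$ and $W=Y\wedge\delta Y$. Since $Y\wedge Y'=1$, we
have $\delta Y=WY'+ZY$ for a scalar function $Z$. Then
$0=\delta(Y\wedge Y')=W'+2Z$, so
\[
\delta Y=WY'-\tfrac12W'Y .
\]

\textbf{Step 1.} We show that $W=c\,\Omega$, which is the last formula in
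\eqref{xi}.

By assumption $\delta M_\ell=0$ for every $\ell$. Applying $\delta$ to
\eqref{mon} gives
\[
(\delta Y_\ell+\delta\omega\,Y_\ell')(\varepsilon z+\omega)=\delta Y(z)\,M_\ell .
\]
Take the wedge product with \eqref{mon}. The continuation $W_\ell$ of $W$ then
satisfies
\[
W_\ell(\varepsilon z+\omega)+\delta\omega=\varepsilon W(z).
\]
The case $\varepsilon=1$, $\omega=0$ shows that $W$ is single-valued on
$\mathbb C\setminus S$. The other cases show that $W$ is odd, $W(z+1)=W(z)$ and
$W(z+\tau)=W(z)-\delta\tau$.

Next continue $Y$ to a neighborhood of $a\in S$, and let $u=z-a$. If
$a\in\pm p+\Lambda_\tau$, then $Y=u^{-1/2}\Psi$ with $\Psi$ holomorphic in $z$
and in the point of $X$. Hence $W=u^{-1}\,\Psi\wedge\delta\Psi$ has at most a
simple pole at $a$.

If $a\in\frac{\omega_k}2+\Lambda_\tau$, write $Y=\Phi G$ with $G$ independent
of $z$. The matrix $G^{-1}D_kG$ is one of the $M_\ell$, so $\delta$ annihilates
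it. Hence $N=(\delta G)G^{-1}$ commutes with $D_k$, and so is diagonal. The two
entries of $\delta\Phi+\Phi N$ are therefore holomorphic multiples of
$u^{-n_k-1}$ and $u^{n_k}$ respectively. It follows that
\[
W=(\det G)\;\Phi\wedge(\delta\Phi+\Phi N)
\]
is holomorphic at $a$.

Thus $W-c\,\Omega$ is an odd elliptic function with at most simple poles at
$\pm p$ and no others. Its two residues are equal because it is odd, and their
sum is zero because it is elliptic. So it is an odd constant, that is, zero.

\textbf{Step 2.} We read off $\delta p$ and $\delta A$ at $z=p$.

Let $u=z-p$, and let $y$ be an entry of $Y$ with $u^{1/2}y\ne0$ at $u=0$. By
Lemma \ref{local}(ii),
\[
R=\frac{y'}y=-\frac1{2u}+A+r_1u+r_2u^2+\cdots,
\]
with coefficients holomorphic near the given point of $X$. The coefficient of
$u$ in $R'+R^2=I$ gives $r_2+2Ar_1=I_1$. By Step 1,
\begin{equation}\label{riccati}
\delta R=\Big(\frac{\delta y}y\Big)'=c\,\Big(\Omega R-\tfrac12\Omega'\Big)'.
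\end{equation}
Here $\Omega=u^{-1}+w_0+w_1u+w_2u^2+\cdots$, with
\[
w_0=L(2p),\qquad w_1=L'(2p)-\eta_1,\qquad w_2=-\tfrac12\wp'(2p).
\]
Since $\delta u=-\delta p$, equation \eqref{riccati} reads, up to $O(u)$,
\[
-\frac{\delta p}{2u^2}+\delta A-r_1\,\delta p
=c\,\Big(-\frac{2A-w_0}{2u^2}+r_2+w_0r_1+Aw_1-\tfrac32w_2\Big).
\]
Therefore $\delta p=c\,(2A-w_0)=c\,(2A-L(2p))$, and then
\[
\delta A=c\,\big(I_1+Aw_1-\tfrac32w_2\big)
=c\,\big(2AL'(2p)+\tfrac32\wp'(2p)+V'(p)\big),
\]
by \eqref{I01} and $L'=-\wp-\eta_1$. These are the first two formulas in
\eqref{xi}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{iso}]
Suppose the monodromy is preserved. The velocity of the curve in Lemma
\ref{average} lies in $\ker d\mu$ and has $\delta\tau=1$. So Lemma \ref{kernel}
gives \eqref{Ham}.

For the converse, note that \eqref{xi} determines a vector of $\ker d\mu$ from
its component $\delta\tau$. Indeed, the last formula and its $z$-derivative at
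$q_0$ give the component along $SL(2,\mathbb C)$. By Lemma \ref{count}, at each
point of $X$ there is therefore exactly one $\xi\in\ker d\mu$ with $\xi\tau=1$.
The formulas \eqref{xi} show that $\xi$ is a holomorphic vector field.

Let $(p(\tau),A(\tau))$ solve \eqref{Ham}, and take the integral curve of $\xi$
through any point above $(\tau_0,p(\tau_0),A(\tau_0))$. Its projection to $U$
solves \eqref{Ham} with the same initial values, so it is the given solution.
Since $d\mu(\xi)=0$, the map $\mu$ is constant on this curve. By Lemma
\ref{average}, the monodromy is preserved.
\end{proof}

\begin{remark}
Lemma \ref{average} says that the monodromy on $E_\tau$ is preserved if and
only if the monodromy on $\mathbb{CP}^1$ is. Up to an affine change of variable
and a scalar gauge factor with constant exponents, this is
\cite[Corollary 4.1]{CKL}. There it is deduced from Theorem \ref{main} together
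with Fuchs' theorem.
\end{remark}

\subsection{Hamiltonian system and the elliptic form}

We use three classical identities \cite[Chapters XX and XXI]{WW}, in which
$\vartheta(z)=\sum_{m\in\mathbb Z}(-1)^m
e^{\pi i(m+\frac12)^2\tau+(2m+1)\pi iz}$ is the odd theta function:
\[
L=\frac{\vartheta'}{\vartheta},\qquad
4\pi i\,\partial_\tau\vartheta=\vartheta'',\qquad
8\wp'(2z)=\sum_{k=0}^3\wp'\Big(z+\frac{\omega_k}2\Big).
\]
The first two give
\begin{equation}\label{burgers}
4\pi i\,\partial_\tau L=(\vartheta''/\vartheta)'=L''+2LL'.
\end{equation}

\begin{proof}[Proof of Theorem \ref{elim}]
Write $\mathcal D=4\pi i\,d/d\tau$. Given $p(\tau)$, the first equation of
\eqref{Ham}, namely $\mathcal Dp=2A-L(2p)$, defines $A(\tau)$. Differentiate
it, using \eqref{burgers} and $L''=-\wp'$:
\begin{align*}
\mathcal D^2p&=2\,\mathcal DA-2L'(2p)\big(\mathcal Dp+L(2p)\big)-L''(2p)\\
&=2\,\mathcal DA-4AL'(2p)+\wp'(2p).
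\end{align*}
Hence the second equation of \eqref{Ham} is equivalent to
\[
\mathcal D^2p=2V'(p)+4\wp'(2p)
=2\sum_{k=0}^3\Big(n_k+\frac12\Big)^2\wp'\Big(p+\frac{\omega_k}2\Big).
\]
As $\mathcal D^2=-16\pi^2\,d^2/d\tau^2$, this is \eqref{PVI}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{local}(ii) and Theorem \ref{iso}, suitable $A$ and $B$ exist if
and only if $(p,A)$ solves \eqref{Ham} for some $A$. By Theorem \ref{elim},
this holds if and only if $p$ solves \eqref{PVI}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CKL} Z. Chen, T.-J. Kuo and C.-S. Lin; Hamiltonian system for the
elliptic form of Painlev\'e VI equation. J. Math. Pures Appl. 106 (2016),
546--581. Statement numbers refer to arXiv:1506.06545.

\bibitem{Fuchs} R. Fuchs; \"Uber lineare homogene Differentialgleichungen
zweiter Ordnung mit drei im Endlichen gelegenen wesentlich singul\"aren
Stellen. Math. Ann. 63 (1907), 301--321.

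\bibitem{IIS} M. Inaba, K. Iwasaki and M.-H. Saito; Dynamics of the sixth
Painlev\'e equation. arXiv:math/0501007.

\bibitem{Iwasaki} K. Iwasaki; Fuchsian moduli on a Riemann surface: its Poisson
structure and Poincar\'e--Lefschetz duality. Pacific J. Math. 155 (1992),
319--340.

\bibitem{IKSY} K. Iwasaki, H. Kimura, S. Shimomura and M. Yoshida; From Gauss
to Painlev\'e: A Modern Theory of Special Functions. Vieweg, 1991.

\bibitem{Kawai} S. Kawai; Isomonodromic deformation of Fuchsian projective
connections on elliptic curves. Nagoya Math. J. 171 (2003), 127--161.

\bibitem{Komyo} A. Komyo; Derivation of the Painlev\'e VI equation and the
Garnier system via Kodaira--Spencer theory. arXiv:2612.47079.

\bibitem{Loray} F. Loray; Isomonodromic deformation of Lam\'e connections,
Painlev\'e VI equation and Okamoto symmetry. arXiv:1410.4976.

\bibitem{Manin} Y. Manin; Sixth Painlev\'e equation, universal elliptic curve,
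and mirror of $\mathbb P^2$. Amer. Math. Soc. Transl. (2) 186 (1998), 131--151.

\bibitem{Painleve} P. Painlev\'e; Sur les \'equations diff\'erentielles du
second ordre \`a points critiques fixes. C. R. Acad. Sci. Paris 143 (1906),
1111--1117.

\bibitem{Takasaki} K. Takasaki; Painlev\'e--Calogero correspondence revisited.
arXiv:math/0004118.

\bibitem{Takemura} K. Takemura; The Hermite--Krichever ansatz for Fuchsian
equations with applications to the sixth Painlev\'e equation and to finite-gap
potentials. arXiv:math/0504540.

\bibitem{WW} E. Whittaker and G. Watson; A Course of Modern Analysis, 4th
edition. Cambridge University Press, 1927.

\bibitem{ZZ} A. Zabrodin and A. Zotov; Quantum Painlev\'e--Calogero
correspondence. arXiv:1107.5672.

\end{thebibliography}
\end{document}
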